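\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{Design orders from weight polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
The largest $t$ for which $k$-local symmetric gates generate a unitary $t$-design on $n$ qudits is computed for every compact connected symmetry group acting irreducibly on a qudit, when $k$ is large and $n\gg k$. It is an explicit polynomial in $n$ which depends on the symmetry only through the smallest nonzero Dynkin label. For a reducible qudit, the growth in $n$ is determined by the vertices and edges of the weight polytope.
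\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every unitary operator on $n$ qudits is a product of gates acting on two qudits at a time. Consequently, a long random circuit is close to a Haar random unitary. Marvian \cite{M} discovered that this fails when the gates must respect a continuous symmetry. More precisely, let $G$ be a compact connected Lie group and let $V$ be a finite dimensional unitary representation on which $G$ does not act by scalars. There are inclusions
$$\U_{n,2}\subset \U_{n,3}\subset\dots\subset\U_{n,n}=\U_n,$$
where $\U_n$ is the group of unitary operators on $V^{\otimes n}$ commuting with $G$, and $\U_{n,k}$ is the closed subgroup generated by those which act on only $k$ factors. For fixed $k$ and large $n$, the subgroup $\U_{n,k}$ is proper.

The standard way to measure the difference is to count the moments on which the two Haar measures agree. One calls $\U_{n,k}$ a \emph{$t$-design} if $u^{\otimes t}\otimes\bar u^{\otimes t}$ has the same average over $\U_{n,k}$ as over $\U_n$. The \emph{design order} $t(n,k)$ is the largest such $t$. No experiment using a unitary at most $t(n,k)$ times can tell from which of the two groups it was drawn.

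For $G=\SU(d)$ and $V=\C^d$, lower bounds quadratic in $n$ were proved for $k=4$ by Li, Zheng, Liu, Jiang and Liu \cite{LZ}, and for $k=3$ by Hulse, Liu and Marvian \cite{HLM}. The problem for general symmetry and locality was taken up independently by Liu, Hulse and Marvian \cite{LHM} and by Mitsuhashi, Suzuki, Soejima and Yoshioka \cite{MSSY1,MSSY2}. Assuming that $\U_{n,k}$ contains the commutator subgroup of $\U_n$, they reduced it to an integer program with one variable for each isotypic component of $V^{\otimes n}$. They solved this program for qubits with $\mathrm U(1)$, $\SU(2)$ or cyclic symmetry, and \cite{LHM} also solved it for $\SU(d)$ with $k=3,4$. This left open the value of $t(n,k)$ for $\SU(d)$ with $d\ge3$ and $k\ge5$, for higher spins, and for other groups.

We solve the program for every $G$ and every irreducible $V$. Let $\lambda$ be the highest weight of $V$, and let $m$ be the smallest nonzero number among the Dynkin labels $\la\lambda,\alpha_i^\vee\ra$. Put
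$$\Phi(x)=1+x+\dots+x^m,\qquad h=\lfloor km/2\rfloor+1 .$$

\begin{theorem}\label{thm:main}
Let $V$ be irreducible. There is an integer $k_0=k_0(G,V)$ such that, for every $k\ge k_0$ and all $n$ sufficiently large in terms of $G$, $V$ and $k$,
\begin{equation}\label{eq:main}
t(n,k)+1=\frac12\,[x^h]\ (1-x)^{2h-km}\,\frac{\Phi(x)^n}{\Phi(-x)^{n-k}} .
\end{equation}
In particular, $t(n,k)\sim 2^{h-1}n^h/h!$ as $n\to\infty$.
\end{theorem}

Here $[x^h]$ denotes the coefficient of $x^h$. The group has disappeared from the answer: the design order is that of $\SU(2)$ acting on particles of spin $m/2$. For instance, the defining representation of $\SU(d)$ and the adjoint representation of $E_8$ have the same design order as qubits with $\SU(2)$ symmetry. For $\SU(d)$ on $\C^d$ the formula holds for every $k\ge3$ (Corollary \ref{cor:SU}).

For reducible $V$ the Dynkin labels are replaced by the edges of the convex hull $P$ of the weights of $V$. Call a vertex of $P$ \emph{thin} if its weight space is one dimensional. Let $[a,b]$ be an edge of $P$. If $a$ is thin, let $s(a,b)$ be the least $s>0$ such that $a+s(b-a)$ is a weight of $V$. Otherwise let $s(a,b)=0$. Define
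$$\sigma=\max_{[a,b]}\big(s(a,b)+s(b,a)\big).$$

\begin{theorem}\label{thm:general}
Let $V$ be arbitrary. There is an integer $k_0=k_0(G,V)$ such that the following holds for every $k\ge k_0$.
\begin{enumerate}
\item If $P$ has no thin vertex, then $t(n,k)\ge c^n$ for some $c>1$ and all large $n$.
\item If $P$ has a thin vertex, then $t(n,k)$ agrees for all large $n$ with a polynomial in $n$. Its degree is $k/\sigma+O(1)$, where the implied constant depends only on $G$ and $V$.
\end{enumerate}
\end{theorem}

In the second case the exact degree and leading coefficient are given by a finite computation which does not involve $n$ (Proposition \ref{prop:poly}). For qubits with $\mathrm U(1)$ symmetry $\sigma=2$, in agreement with \cite{LHM,MSSY1}. For bosons with conserved particle number and at most $N$ particles per site, $\sigma=2/N$.

Following \cite{LHM,MSSY1}, we look for an optimal solution of the integer program among the irreducible representations with small multiplicity in $V^{\otimes n}$. We show that their highest weights lie at bounded distance from the thin vertices of $nP$. The constraints of the program come from the map which the inclusion $\End_G(V^{\otimes k})\to\End_G(V^{\otimes n})$ induces on traces, and this map is multiplication by a power of the character of $V$. When characters are expanded at a thin vertex, the character of $V$ becomes invertible, so $n$ can be eliminated from the constraints. What remains is to decide to what order the expansions of the characters in $V^{\otimes k}$ can be prescribed at the thin vertices. The answer is governed by the edges of $P$, as in Di Rocco's theorem on jets on smooth toric varieties \cite{DR}.

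\subsection{Further directions}

Our proofs use finite generation several times, and they give no explicit thresholds for $k$ and $n$ in general. For qubits, thresholds for $n$ which are exponential in $k$ are known \cite{LHM,MSSY1}. It would be interesting to understand $t(n,k)$ when $k$ is proportional to $n$. We also do not have a closed formula for the bounded term in Theorem \ref{thm:general}, and we do not treat disconnected groups.

\subsection{Outline}

Section \ref{sec:groups} introduces the groups $\U_{n,k}$ and the integer program. Section \ref{sec:semigroup} collects what we need about the highest weights of tensor powers. Both theorems are proved in Section \ref{sec:order}.

\section{The groups $\U_{n,k}$}\label{sec:groups}

\subsection{Symmetric gates}

Fix a maximal torus of $G$ and simple roots $\alpha_i$. For a dominant weight $\nu$, let $V_\nu$ be the corresponding irreducible representation and $\chi_\nu$ its character. We write characters as sums of formal exponentials $z^\omega$. Let $\Lambda_n$ be the set of $\nu$ such that $V_\nu$ occurs in $V^{\otimes n}$. Its elements are called \emph{sectors}. Let $M_\nu\subset V^{\otimes n}$ be the space of highest weight vectors of weight $\nu$, and put $\mu(n,\nu)=\dim M_\nu$. Then
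$$A_n:=\End_G(V^{\otimes n})=\bigoplus_{\nu\in\Lambda_n}\End(M_\nu),\qquad \U_n=\prod_{\nu\in\Lambda_n}\mathrm U(M_\nu).$$

A \emph{$k$-local gate} is an element of $\U_k$ acting on $k$ of the $n$ tensor factors. The closure $\U_{n,k}$ of the group generated by these gates is connected. The exchange of two factors is a $2$-local gate, so for $k\ge2$ one obtains the same group by allowing only gates on consecutive factors.

\subsection{The trace of $A_n$}

Let $Z_n$ be the lattice with basis $\{\chi_\nu\}_{\nu\in\Lambda_n}$. To $y\in A_n$ attach the class function
$$g\mapsto\tr(y\,g^{\otimes n})=\sum_{\nu}\tr(y|M_\nu)\,\chi_\nu(g).$$
This identifies the trace $A_n/[A_n,A_n]$ with $Z_n\otimes\C$. Under this identification the inclusion $A_k\to A_n$, $y\mapsto y\otimes1$, induces multiplication by $\chi_V^{\,n-k}$.

Call $q\in\Z^{\Lambda_n}$ a \emph{relation} if
\begin{equation}\label{eq:relation}
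\sum_{\nu\in\Lambda_n}q_\nu\,[\chi\cdot\chi_V^{\,n-k}:V_\nu]=0\qquad\text{for all }\chi\in Z_k,
\end{equation}
where the bracket denotes multiplicity. Equivalently, $\sum_\nu q_\nu\tr(y\otimes1|M_\nu)=0$ for all $y\in A_k$. Define the \emph{cost} of $q$ to be $\sum_\nu|q_\nu|\,\mu(n,\nu)$, and let $T(n,k)$ be one half of the least cost of a nonzero relation.

The group $\U_{n,k}$ is called \emph{semi-universal} if it contains $\prod_\nu\SU(M_\nu)$.

\begin{proposition}[{\cite{LHM}, \cite[Theorem 2]{MSSY1}, \cite{MSSY2}}]\label{prop:program}
If $\U_{n,k}$ is semi-universal, then $t(n,k)+1=T(n,k)$.
\end{proposition}

\subsection{Semi-universality}

We need to know that the hypothesis of Proposition \ref{prop:program} holds once $k$ is large. We include a short proof, with no claim of novelty. Its second half is the tensor square criterion of Zeier and Zimbor\'as \cite{ZZ}. For the use of algebraic geometry to study commutants of replicated gates, see \cite{AG}.

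\begin{proposition}\label{prop:semi}
There is an integer $k_1=k_1(G,V)$ such that $\U_{n,k}$ is semi-universal for all $n\ge k\ge k_1$.
\end{proposition}

\begin{proof}
Put $B=\End(V\otimes V)$ and identify $\End(V^{\otimes n}\otimes V^{\otimes n})$ with $B^{\otimes n}$. Let $Y\subset B$ be the compact group generated by the image of $G\times G$ and the flip. Let $B_n$ be the span of the $y^{\otimes n}$ with $y\in Y$. The operators $u\otimes u$ with $u\in\U_n$ span the flip invariant part of $A_n\otimes A_n$, which is the commutant of $B_n$. Hence their commutant is $B_n$.

Let $J$ be the ideal generated by the homogeneous polynomials on $B$ which vanish on $Y$. A symmetric tensor in $B^{\otimes n}$ lies in $B_n$ if and only if it annihilates the degree $n$ part $J_n$. Choose $k_1\ge2$ so that $J$ is generated in degrees at most $k_1$, and let $n\ge k\ge k_1$. Suppose that $b\in B^{\otimes n}$ commutes with $u\otimes u$ for every $k$-local gate $u$. Then $b$ lies in $B_k\otimes B^{\otimes(n-k)}$ for every ordering of the factors. Thus $b$ is symmetric and annihilates the product of any element of $J_k$ with any form of degree $n-k$. These products span $J_n$, so $b\in B_n$.

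It follows that $\U_{n,k}$ and $\U_n$ have the same commutant on $V^{\otimes n}\otimes V^{\otimes n}$. By partial transposition they have the same commutant on $\End(V^{\otimes n})$, and hence the same invariant subspaces there. In particular, the complexified Lie algebra of $\U_{n,k}$ is a Lie ideal of $A_n$. It therefore either contains or centralizes each nonzero $\mathfrak{sl}(M_\nu)$. In the second case every line in $\mathfrak{sl}(M_\nu)$ would be invariant under $\U_{n,k}$, hence under $\U_n$, which is impossible.
\end{proof}

\section{The semigroup $\Gamma$}\label{sec:semigroup}

In this section we study the set
$$\Gamma=\Gamma(G,V)=\{(n,\nu): n\ge0,\ \nu\in\Lambda_n\}.$$
Here $V$ may be any nonzero representation of a compact connected Lie group. We will apply the results to Levi subgroups as well as to $G$.

A tensor product of highest weight vectors is a highest weight vector. Hence $\Gamma$ is a semigroup, and
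\begin{equation}\label{eq:super}
\mu(g+g')\ge\mu(g)\,\mu(g')\qquad (g,g'\in\Gamma).
\end{equation}

We record two properties of a polyhedron $Q$ which is invariant under the Weyl group.
\begin{enumerate}
\item[(F1)] If a face of $Q$ contains a dominant point $x$, and $x+\alpha\in Q$ for a positive root $\alpha$, then the face contains $x+\alpha$.
\item[(F2)] If the endpoints of an edge of $Q$ lie strictly on opposite sides of the mirror of a reflection $s_\alpha$, then $s_\alpha$ exchanges them.
\end{enumerate}
The first holds because $x$ lies strictly between $x+\alpha$ and $s_\alpha(x+\alpha)$. The second holds because the edge and its image share an interior point. By (F1), every vector of $V$ whose weight is a dominant vertex of $P$ is a highest weight vector.

We also use the theorem of Kumar \cite{K} and Mathieu \cite{Ma}: for dominant $\nu,\nu'$ and any element $w$ of the Weyl group, the dominant conjugate of $\nu+w\nu'$ is a highest weight of $V_\nu\otimes V_{\nu'}$. Induction gives the following.
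\begin{enumerate}
\item[(F3)] If a dominant weight $\nu$ is a sum of $N$ vertices of $P$, with dominant conjugates $a_1,\dots,a_N$, then $V_\nu$ occurs in $V_{a_1}\otimes\dots\otimes V_{a_N}\subset V^{\otimes N}$.
\end{enumerate}

The next lemma is well known; see for example \cite{T}.

\begin{lemma}\label{lem:cone}
The semigroup $\Gamma$ is finitely generated. The cone which it spans consists of the pairs $(t,x)$ with $t\ge0$, $x$ dominant and $x\in tP$.
\end{lemma}

\begin{proof}
Restrict the homogeneous polynomials on $\End(V)$ to the image of $G$. This gives a finitely generated graded algebra, which is a domain because $G$ is connected. Its degree $n$ part is $\bigoplus_{\nu\in\Lambda_n}V_\nu^*\otimes V_\nu$. The subalgebra of invariants of a maximal unipotent subgroup of $G_\C\times G_\C$ is finitely generated \cite[Theorem 9.4]{G}, and $\Gamma$ is its semigroup of weights.

Clearly $\Gamma$ lies in the stated cone. If $x\in P$ is rational and dominant, then for some $N$ the point $Nx$ is a sum of $N$ vertices, so $(N,Nx)\in\Gamma$ by (F3). Such points are dense in the dominant part of $P$, and a finitely generated cone is closed.
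\end{proof}

The following is an instance of the proximity argument of Cook, Gerards, Schrijver and Tardos \cite{CGST}.

\begin{lemma}\label{lem:prox}
For every weight $a$ there is a constant $C$ with the following property. If $(n,na-\beta)\in\Gamma$ for some $n$, and $(t,ta-\beta)$ lies in the cone spanned by $\Gamma$, then $(n',n'a-\beta)\in\Gamma$ for some $n'$ with $|n'-t|\le C$.
\end{lemma}

\begin{proof}
Let $(n_i,n_ia-\beta_i)$, $1\le i\le N$, generate $\Gamma$. Write the two given points as combinations of the generators, with coefficient vectors $x\in\Z_{\ge0}^N$ and $y\in\R_{\ge0}^N$. Then $y-x$ lies in the kernel of $c\mapsto\sum c_i\beta_i$. For each closed orthant, fix finitely many integer vectors generating its intersection with this kernel as a cone. We can write $y-x=\sum\theta_jc^{(j)}$ with $\theta_j\ge0$, where the $c^{(j)}$ are the vectors fixed for one orthant. Each coordinate of the integer vector $x'=x+\sum\lfloor\theta_j\rfloor c^{(j)}$ lies between the corresponding coordinates of $x$ and $y$, so $x'\ge0$. Moreover $\sum x'_i\beta_i=\beta$, and $x'-y$ is bounded. Take $n'=\sum x_i'n_i$.
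\end{proof}

\begin{lemma}\label{lem:double}
Let $g\in\Gamma$ be nonzero, and suppose that it is not a multiple of $(1,a)$ for a thin vertex $a$. Then $\mu(Ng)\ge2$ for some $N$.
\end{lemma}

\begin{proof}
Write $g=(n,\nu)$ and let $v\in M_\nu$ be a unit vector. We may assume $\mu(2g)=1$, so that the line through $v\otimes v$ is stable under all permutations of the $2n$ factors. Let $\rho_p$ be the reduced density matrix of $v$ on the $p$th factor. If $\tau$ exchanges the $p$th factor of the first copy of $v$ with the $p'$th factor of the second, then
$$1=|\la v\otimes v,\tau(v\otimes v)\ra|=\tr(\rho_p\rho_{p'}).$$
Hence all the $\rho_p$ equal the same rank one projection. So $v=u^{\otimes n}$ for a highest weight vector $u\in V$, say of weight $\omega$, and $g=n(1,\omega)$.

If $\omega$ is a vertex, it is not thin, so $\mu(1,\omega)\ge2$. Otherwise write $N\omega$ as a sum of $N$ vertices. Then $V_{N\omega}$ occurs both in $V_\omega^{\otimes N}$ and in the summand of $V^{\otimes N}$ given by (F3). These summands are orthogonal, so $\mu(N,N\omega)\ge2$. In both cases the lemma follows from \eqref{eq:super}.
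\end{proof}

\section{The design order of $\U_{n,k}$}\label{sec:order}

\subsection{Characters at a thin vertex}\label{sec:vertex}

Let $a$ be a dominant thin vertex. Let $L_a\subset G$ be the Levi subgroup whose roots are those orthogonal to $a$. The weight line $\C_a\subset V$ is stable under $L_a$, so we can write
$$V=\C_a\otimes(\C\oplus W_a)$$
as a representation of $L_a$. The module $W_a$ is nonzero, and its weights lie in an open half-space.

Write $E_\beta$ for the irreducible representation of $L_a$ with highest weight $-\beta$. We use the same symbol for a representation of $L_a$ and its character. Let $\Sigma_a$ be the set of $\beta$ such that $E_\beta$ occurs in $W_a^{\otimes j}$ for some $j\ge0$. The largest such $j$ is the \emph{order} $\ord\beta$, and we denote by $w_\beta\ge1$ the multiplicity of $E_\beta$ in $W_a^{\otimes\ord\beta}$. The set $\Sigma_a$ is an infinite semigroup with finitely many elements of each order. The order is superadditive, and only $0$ has order zero.

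Let $R_a$ be the $\Z$-span of the $E_\beta$ with $\beta\in\Sigma_a$, and let $F_a^j$ be the span of those with $\ord\beta\ge j$. Then $R_a$ is a ring and $F_a^iF_a^j\subset F_a^{i+j}$. Let $\mathfrak n_a$ be the sum of the negative root spaces which do not belong to $L_a$. Its action on $\C_a$ embeds it in $W_a$. Therefore both
$$X_a=z^{-a}\chi_V=1+W_a\qquad\text{and}\qquad D_a=\sum_i(-1)^i\,{\textstyle\bigwedge^i}\mathfrak n_a$$
lie in $1+F_a^1$, and they are invertible in each $R_a/F_a^{j+1}$. For $f\in R_a$ put
$$\psi_{a,\beta}(f)=[D_af:E_\beta].$$
The $\psi_{a,\beta}$ with $\ord\beta\le j$ form a basis of $\Hom(R_a/F_a^{j+1},\Z)$, dual to the basis $D_a^{-1}E_\beta$.

If $\chi\in Z_k$, then $z^{-ka}\chi\in R_a$. In particular, every sector in $\Lambda_k$ has the form $ka-\beta$ with $\beta\in\Sigma_a$. The Weyl character formula for $L_a$ gives
\begin{equation}\label{eq:coef}
\psi_{a,\beta}(z^{-ka}\chi)=[z^{ka-\beta}]\ \chi\prod_{\alpha>0}(1-z^{-\alpha}).
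\end{equation}
The Weyl character formula for $G$ then gives
\begin{equation}\label{eq:mult}
\psi_{a,\beta}(z^{-ka}\chi)=[\chi:V_{ka-\beta}]\qquad\text{if $ka-\beta$ is dominant.}
\end{equation}
For fixed $\beta\in\Sigma_a$ of order $j$, the weight $na-\beta$ is dominant for large $n$, and
\begin{equation}\label{eq:growth}
\mu(n,na-\beta)=\psi_{a,\beta}(X_a^n)=\sum_{i=0}^j\binom ni\psi_{a,\beta}(W_a^i)=w_\beta\frac{n^j}{j!}+O(n^{j-1}).
\end{equation}
Thus $\Sigma_a$ is the image of $\Gamma$ under $(n,\nu)\mapsto na-\nu$, and so it is finitely generated.

\subsection{Sectors of small multiplicity}

Say that $\nu\in\Lambda_n$ has \emph{order at most $j$} if $\nu=na-\beta$ for some dominant thin vertex $a$ and some $\beta\in\Sigma_a$ with $\ord\beta\le j$. For fixed $j$ and large $n$, these sectors are in bijection with such pairs $(a,\beta)$. The next lemma bounds the multiplicities of all the other sectors uniformly.

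\begin{lemma}\label{lem:gap}
For each $j$ there is $c>0$ such that, for large $n$, every $\nu\in\Lambda_n$ which is not of order at most $j$ satisfies $\mu(n,\nu)\ge cn^{j+1}$. If $P$ has no thin vertex, there is $c>1$ such that $\mu(n,\nu)\ge c^n$ for large $n$ and all $\nu\in\Lambda_n$.
\end{lemma}

\begin{proof}
Choose a finite set of nonzero generators of $\Gamma$ which contains $(1,a)$ for each dominant thin vertex $a$, and contains no other multiple of these elements. Write $(n,\nu)$ as a sum of generators. Some generator $g$ is used at least $\theta n$ times, where $\theta>0$ depends only on the generating set. If $g$ is not one of the elements $(1,a)$, then Lemma \ref{lem:double} and \eqref{eq:super} show that $\mu(n,\nu)$ is exponentially large. This proves the second assertion.

Now suppose $g=(1,a)$. Each summand different from $g$ has the form $(n_i,n_ia-\beta_i)$ with $\beta_i\in\Sigma_a$ of positive order. If there are more than $j$ such summands, select $j+1$ of them. Otherwise select all of them. Let $\gamma$ be the sum of the selected $\beta_i$. Then $\ord\gamma>j$, by superadditivity in the first case and by the hypothesis on $\nu$ in the second. Also $\gamma$ belongs to a finite set independent of $n$ and $\nu$. The selected summands and the copies of $g$ add up to $(n',n'a-\gamma)$ with $n'\ge\theta n$. By \eqref{eq:super} and \eqref{eq:growth},
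$$\mu(n,\nu)\ge\mu(n',n'a-\gamma)\ge cn^{j+1}.\qedhere$$
\end{proof}

From now on we assume that $P$ has a thin vertex, unless stated otherwise. Sums over $a$ run over the dominant thin vertices.

\subsection{$T(n,k)$ as a polynomial}

Fix $k\ge1$. Let $h=h(k)$ be the least $j$ such that the functionals
\begin{equation}\label{eq:jets}
\chi\mapsto\psi_{a,\beta}(z^{-ka}\chi),\qquad \ord\beta\le j,
\end{equation}
taken for all $a$ together, are linearly dependent on $Z_k$. It exists because $\Sigma_a$ is infinite. Equivalently, $h(k)$ is the least $j$ for which
\begin{equation}\label{eq:jetmap}
Z_k\otimes\Q\longrightarrow\bigoplus_a(R_a/F_a^{j+1})\otimes\Q,\qquad\chi\mapsto(z^{-ka}\chi)_a,
\end{equation}
is not surjective.

Let $K$ be the lattice of all $r=(r_a)\in\bigoplus_a\Hom(R_a/F_a^{h+1},\Z)$ such that
$$\sum_ar_a(z^{-ka}\chi)=0\qquad\text{for all }\chi\in Z_k.$$
It is nonzero by the choice of $h$. For $r\in K\otimes\R$ put
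\begin{equation}\label{eq:norm}
\|r\|=\sum_a\sum_{j=0}^h\binom hj\sum_{\ord\beta=j}w_\beta\,\big|r_a(W_a^{h-j}E_\beta)\big|.
\end{equation}
This is a norm. Indeed, if the terms with $j=h$ vanish, then each $r_a$ vanishes on $F_a^h$, and so $r=0$ by the minimality of $h$.

\begin{proposition}\label{prop:poly}
For large $n$, the function $T(n,k)$ is a polynomial in $n$ of degree $h=h(k)$, with leading coefficient
$$\frac1{2\cdot h!}\,\min_{0\ne r\in K}\|r\|.$$
Every nonzero relation of least cost is supported on the sectors of order at most $h$, where it is given by
\begin{equation}\label{eq:q}
q_{na-\beta}=r_a\big(D_a^{-1}X_a^{k-n}E_\beta\big)
\end{equation}
for a shortest nonzero vector $r\in K$.
\end{proposition}

\begin{proof}
An integer vector $q$ supported on the sectors of order at most $h$ is the same as a family of functionals
$$q_a=\sum_\beta q_{na-\beta}\,\psi_{a,\beta}\in\Hom(R_a/F_a^{h+1},\Z).$$
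By \eqref{eq:mult}, condition \eqref{eq:relation} reads $\sum_aq_a(X_a^{n-k}z^{-ka}\chi)=0$ for all $\chi\in Z_k$. Since $X_a$ is invertible, the formula $r_a(f)=q_a(X_a^{n-k}f)$ defines a bijection from these relations to $K$. Its inverse is \eqref{eq:q}.

Let $\ord\beta=j$. Expanding $X_a^{k-n}=\sum_i\binom{k-n}iW_a^i$, we see that \eqref{eq:q} is a polynomial in $n$ of degree at most $h-j$, whose coefficients are linear in $r$. The coefficient of $n^{h-j}$ is
$$\frac{(-1)^{h-j}}{(h-j)!}\,r_a(W_a^{h-j}E_\beta).$$
Together with \eqref{eq:growth}, this shows that the cost of $q$ is
$$\|r\|\,\frac{n^h}{h!}\,\big(1+O(1/n)\big),$$
uniformly in $r\in K$. By Lemma \ref{lem:gap}, a relation which is nonzero on any other sector costs at least $cn^{h+1}$. The values of the norm on $K$ are discrete, so for large $n$ only the shortest nonzero vectors of $K$ can give the minimum.

There are finitely many shortest vectors. For each of them the numbers \eqref{eq:q} have constant signs for large $n$, so the cost is eventually a polynomial. The minimum of finitely many polynomials is eventually equal to one of them.
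\end{proof}

\subsection{The degree}

We now estimate $h(k)$. For a thin vertex $a$, and for $\beta$ in the cone spanned by $a-P$, define
$$o_a(\beta)=\max\Big\{\sum_\omega y_\omega\ :\ \beta=\sum_\omega y_\omega(a-\omega),\ y_\omega\ge0\Big\},$$
where $\omega$ runs over the weights of $V$ other than $a$. This function is finite, concave and positively homogeneous. It is a real version of the order. Indeed, if $a$ is dominant, then Lemmas \ref{lem:cone} and \ref{lem:prox}, applied to $\Gamma(L_a,W_a)$ and the weight $0$, give a constant $C$ with
\begin{equation}\label{eq:realorder}
o_a(\beta)\le\ord\beta+C\qquad(\beta\in\Sigma_a).
\end{equation}

\begin{lemma}\label{lem:convex}
Let $a$ be a thin vertex.
\begin{enumerate}
\item If $o_a(\beta)\le1/\sigma$, then $a-\beta\in P$. If moreover $a$ is dominant and $-\beta$ is dominant for $L_a$, then $a-\beta$ is dominant.
\item If $b\ne a$ is another thin vertex and $y\in P$, then $o_a(a-y)\ge1/\sigma$ or $o_b(b-y)\ge1/\sigma$.
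\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each vertex $c$ adjacent to $a$, put
$$c'=a+\frac{s(a,c)}{\sigma}(c-a)\in[a,c].$$
Then $o_a(a-c')\ge1/\sigma$. Write $\beta=\sum\theta_c(a-c')$ with $\theta_c\ge0$. We get $\sum\theta_c\le\sigma\,o_a(\beta)\le1$, so $a-\beta$ is a convex combination of $a$ and the points $c'$. This proves the first claim.

For the second, it is enough to show that $\la c',\alpha_i^\vee\ra\ge0$ whenever $\la a,\alpha_i^\vee\ra>0$. This is clear if $\la c,\alpha_i^\vee\ra\ge0$. Otherwise $c=s_{\alpha_i}a$ by (F2). Then $s(a,c)=s(c,a)\le\sigma/2$, so $c'$ lies between $a$ and the midpoint of the edge.

(2) If $c\neq a$ is a vertex, then $o_a(a-c)\ge1/\sigma$, since otherwise (1) would extend the segment $[a,c]$ beyond $c$ inside $P$. The same holds with $b$ in place of $a$.

Suppose first that $a$ and $b$ are not adjacent. Then $(a+b)/2$ is a convex combination of vertices in which some vertex other than $a$ and $b$ has positive coefficient. Write $y$ as a convex combination of vertices. Adding a multiple of the affine dependence just found, we can make the coefficient of $a$ or of $b$ vanish while all coefficients stay nonnegative. If, say, the coefficient of $a$ vanishes, then $o_a(a-y)\ge1/\sigma$ by concavity.

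Suppose now that $[a,b]$ is an edge. Put $s=s(a,b)$ and $s'=s(b,a)$, and consider the concave function
$$y\mapsto s\,o_a(a-y)+s'o_b(b-y).$$
It is at least $1$ at $a$ and at $b$, and at least $(s+s')/\sigma$ at the other vertices. Since $s+s'\le\sigma$, it is at least $(s+s')/\sigma$ on all of $P$. The claim follows.
\end{proof}

\begin{proposition}\label{prop:degree}
We have $h(k)=k/\sigma+O(1)$.
\end{proposition}

\begin{proof}
We begin with the lower bound. Choose $C>0$ which works in \eqref{eq:realorder} and in Lemma \ref{lem:prox} for all dominant thin vertices. Suppose that $\sigma(j+C)\le k-C$, and let $\beta\in\Sigma_a$ have order at most $j$. Put $t=k-C$. Then $o_a(\beta/t)\le1/\sigma$, so $(t,ta-\beta)$ lies in the cone spanned by $\Gamma$, by Lemmas \ref{lem:convex} and \ref{lem:cone}. Lemma \ref{lem:prox} gives $n'\le k$ with $(n',n'a-\beta)\in\Gamma$. Adding copies of $(1,a)$, we find that $ka-\beta\in\Lambda_k$. Since $o_a(\beta/k)<1/\sigma$, the second part of Lemma \ref{lem:convex} shows that different pairs $(a,\beta)$ give different sectors. By \eqref{eq:mult}, the functionals \eqref{eq:jets} are then distinct coordinates on $Z_k$. Hence $h(k)>j$.

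For the upper bound, choose an edge $[a,b]$ attaining $\sigma$, with $a$ thin. Using the Weyl group, we may assume that $a$ is dominant and that $b-a$ is dominant for $L_a$. Write the weights of $V$ on this edge as $a-c\eta$ with $c\in S$, where $S\subset\{0,\dots,N\}$ has greatest common divisor $1$ and $b=a-N\eta$. The least positive element of $S$ is $p=Ns(a,b)$. Put $x=z^{-\eta}$, and let $\pi_a\colon R_a\to\Z[x]$ discard all weights outside the ray $-\R_{\ge0}\eta$. This ray is a face of the cone spanned by $P-a$, so
$$\pi_a(F_a^{j+1})\subset x^{p(j+1)}\Z[x].$$

We claim that the image of $\pi_a$ contains $x^c$ for every $c$ in the semigroup generated by $S$, and hence for all but finitely many $c\ge0$. The weight $-c\eta$ occurs in a tensor power of $W_a$. The cone spanned by $P-a$ is pointed and invariant under the Weyl group of $L_a$, so no root of $L_a$ is parallel to $\eta$. By (F1), vectors of weight $-c\eta$ are therefore highest weight vectors for $L_a$. So $c\eta\in\Sigma_a$. The cone contains no nonzero vector in the span of the roots of $L_a$, since such a vector has average zero under the Weyl group of $L_a$. Hence $\pi_a(E_{c\eta})=x^c$, which proves the claim.

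Let $j<h(k)$, so that \eqref{eq:jetmap} is surjective. For $\chi\in Z_k$, the polynomial $f_\chi=\pi_a(z^{-ka}\chi)$ records the part of $\chi$ on the segment $[ka,kb]$, and has degree at most $kN$. By the claim, the $f_\chi$ span a space of dimension at least $pj-O(1)$ modulo $x^{p(j+1)}$. There are three cases.
\begin{itemize}
\item If $b$ is not thin, then $N\sigma=p$, and $pj\le kN+O(1)$.
\item If $b$ is thin and dominant, then $a-b$ is dominant for $L_b$, and the same construction applies at $b$ with $p'=Ns(b,a)$. The polynomial obtained at $b$ is the reverse of $f_\chi$. Surjectivity onto the summands for $a$ and $b$ together gives $(p+p')j\le kN+O(1)$.
\item If $b$ is not dominant, then $\la b,\alpha_i^\vee\ra<0<\la a,\alpha_i^\vee\ra$ for some $i$, so $b=s_{\alpha_i}a$ by (F2). Now $N\sigma=2p$ and $f_\chi(x)=x^{kN}f_\chi(1/x)$, so $pj\le kN/2+O(1)$.
\end{itemize}
In each case $\sigma j\le k+O(1)$.
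\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Propositions \ref{prop:program} and \ref{prop:semi}, we have $t(n,k)+1=T(n,k)$ for $k\ge k_1$. If $P$ has no thin vertex, every nonzero relation has exponentially large cost by Lemma \ref{lem:gap}. Otherwise apply Propositions \ref{prop:poly} and \ref{prop:degree}.
\end{proof}

\subsection{Irreducible representations}\label{sec:irr}

Now let $V=V_\lambda$. The only dominant vertex is $\lambda$, and it is thin. We drop the subscript $a=\lambda$. Put $\lambda_i=\la\lambda,\alpha_i^\vee\ra$ and $I=\{i:\lambda_i>0\}$, so that $m=\min_{i\in I}\lambda_i$. Write $e_j$ for a root vector of weight $\alpha_j$, and $f_\gamma$ for one of weight $-\gamma$.

The \emph{level} of $\beta=\sum\beta_j\alpha_j$ is $\ell(\beta)=\sum_{i\in I}\beta_i$. Let $U\subset\mathfrak n$ be the span of the $f_\gamma$ with $\ell(\gamma)=1$. As a representation of $L$ it is $\bigoplus_{i\in I}E_{\alpha_i}$, with highest weight vectors $f_{\alpha_i}$. It generates the Lie algebra $\mathfrak n$, and $\mathfrak n$ generates $V$ from its highest weight vector. Hence $W$ has positive levels only, its part of level one is $U$, and its part of level $j$ is a quotient of $U^{\otimes j}$. It follows that
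$$\ord\beta=\ell(\beta),\qquad w_\beta=[U^{\otimes\ell(\beta)}:E_\beta],\qquad W\equiv U\bmod F^2 .$$

For $i\in I$ define the additive function
$$d_i(\beta)=2\ell(\beta)-\la\beta,\alpha_i^\vee\ra .$$
For $\beta\in\Sigma$, the weight $k\lambda-\beta$ is dominant if and only if
\begin{equation}\label{eq:dominant}
2\ell(\beta)-d_i(\beta)\le k\lambda_i\qquad\text{for all }i\in I.
\end{equation}

\begin{lemma}\label{lem:defect}
Let $\beta\in\Sigma$ have level $p$, and let $i\in I$. Then $d_i(\beta)\ge0$.
\begin{enumerate}
\item We have $d_i(\beta)=0$ exactly when $\beta=p\alpha_i$. These elements belong to $\Sigma$ for all $p\ge0$, and $w_\beta=1$.
\item We have $d_i(\beta)=1$ exactly when $\beta=p\alpha_i+\alpha_j$ with $j\notin I$ and $\la\alpha_j,\alpha_i^\vee\ra=-1$. These elements belong to $\Sigma$ exactly when $p\ge2$, and then $w_\beta=p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
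We have $d_i(\alpha_i)=0$, and $d_i(\alpha_j)\ge0$ for all $j$. The inequality is strict if $j\in I\setminus\{i\}$ or if $j$ is adjacent to $i$. A root has connected support, so $d_i(\gamma)\ge1$ for every root $\gamma\ne\alpha_i$ of level one. Since $-\beta$ is a weight of $U^{\otimes p}$, this gives $d_i(\beta)\ge0$ and part (1).

If $d_i(\beta)=1$, then $\beta=(p-1)\alpha_i+\gamma$ for a root $\gamma$ of level one with $d_i(\gamma)=1$. The vectors of weight $-\beta$ in $U^{\otimes p}$ are the sums
$$\sum_{u=1}^p c_u\,f_{\alpha_i}^{\otimes(u-1)}\otimes f_\gamma\otimes f_{\alpha_i}^{\otimes(p-u)} .$$
The root $\gamma$ is not simple, so $[e_j,f_\gamma]\ne0$ for some $j\notin I$. If $\gamma\ne\alpha_i+\alpha_j$, the images of the $p$ tensors under $e_j$ are linearly independent, and there is no highest weight vector. If $\gamma=\alpha_i+\alpha_j$, the highest weight vectors are those with $\sum c_u=0$. This proves (2).
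\end{proof}

Say that $k$ is \emph{saturated} if, for every $\beta\in\Sigma$ with $\ell(\beta)\le km/2+1$ and $k\lambda-\beta$ dominant, we have $k\lambda-\beta\in\Lambda_k$.

\begin{lemma}\label{lem:sat}
Every sufficiently large $k$ is saturated.
\end{lemma}

\begin{proof}
Let $\beta\neq0$ be as in the definition, and put $t=\max_{i\in I}\la\beta,\alpha_i^\vee\ra/\lambda_i$. Then $t>0$, because $\beta$ pairs positively with some simple coroot and $-\beta$ is dominant for $L$. The point $t\lambda-\beta$ is dominant and differs from $t\lambda$ by a sum of negative roots, so it lies in $tP$. Lemmas \ref{lem:cone} and \ref{lem:prox} show that $k\lambda-\beta\in\Lambda_k$ if $k\ge t+C$.

So assume that $t>k-C>0$. For some $i\in I$ we then have $\la\beta,\alpha_i^\vee\ra>(k-C)m$, and hence $d_i(\beta)<Cm+2$. Write $\beta$ as a sum of elements of a fixed finite generating set of $\Sigma$. By Lemma \ref{lem:defect}, fewer than $Cm+2$ summands fail to be multiples of $\alpha_i$. Thus $\beta=\gamma+p\alpha_i$, where $p\ge0$ and $\gamma$ belongs to a finite subset of $\Sigma$ independent of $k$. It is therefore enough to treat fixed $i$ and $\gamma$.

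Choose $k'$ and a highest weight vector $v\in V^{\otimes k'}$ of weight $k'\lambda-\gamma$. Write $S_u$ for the irreducible representation of highest weight $u$ of the subalgebra $\mathfrak{sl}_2$ attached to $\alpha_i$. The vector $v$ generates a copy of $S_u$ with $u=\la k'\lambda-\gamma,\alpha_i^\vee\ra$, and the highest weight vector of $V$ generates a copy of $S_m$. Both copies are killed by all $e_j$ with $j\ne i$. Put $c=k-k'$ and assume $c\ge\max(2,u)$.

By the Clebsch--Gordan rule and induction from $c=2$, the module $S_m^{\otimes c}$ contains every $S_{u'}$ with $0\le u'\le cm$ and $u'\equiv cm\bmod2$. The integer
$$u''=\la k\lambda-\beta,\alpha_i^\vee\ra=u+cm-2p$$
is nonnegative. Taking $u'=|u''-u|$, we see that $S_{u''}$ occurs in $S_u\otimes S_m^{\otimes c}\subset V^{\otimes k}$. Its highest weight vector has weight $k\lambda-\beta$ and is killed by every $e_j$.
\end{proof}

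\subsection{The shortest relation}

In this subsection $k\ge5$ is saturated and $h=\lfloor km/2\rfloor+1$. For each $i$ with $\lambda_i=m$, put
$$r^{(i)}=\begin{cases}\psi_{h\alpha_i}&\text{if $km$ is odd,}\\ \psi_{h\alpha_i}+\psi_{(h-1)\alpha_i}&\text{if $km$ is even.}\end{cases}$$
If $km$ is even, also put $r^{(i,j)}=\psi_{h\alpha_i+\alpha_j}$ for each $j\notin I$ with $\la\alpha_j,\alpha_i^\vee\ra=-1$.

\begin{lemma}\label{lem:K}
We have $h(k)=h$, and the lattice $K$ is generated by the $r^{(i)}$ and the $r^{(i,j)}$.
\end{lemma}

\begin{proof}
For $\chi\in Z_k$, let $c(\nu)$ be the coefficient of $z^\nu$ in $\chi\prod_{\alpha>0}(1-z^{-\alpha})$. The invariance of $\chi$ under $s_{\alpha_i}$ gives
$$c(\nu)=-c\big(\nu-(\la\nu,\alpha_i^\vee\ra+1)\alpha_i\big).$$
Thus $c(\nu)=0$ if $\la\nu,\alpha_i^\vee\ra=-1$, and $c(\nu)+c(\nu+\alpha_i)=0$ if $\la\nu,\alpha_i^\vee\ra=-2$. By \eqref{eq:coef}, all the listed functionals vanish on $z^{-k\lambda}Z_k$.

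Let $\beta\in\Sigma$ have level at most $h$, and suppose that \eqref{eq:dominant} fails for some $i$. Since $2h\le km+2$, this forces $\lambda_i=m$, $\ell(\beta)=h$ and $d_i(\beta)<2h-km$. By Lemma \ref{lem:defect}, $\psi_\beta$ is then the term of level $h$ in one of the listed functionals. For all other $\beta\in\Sigma$ of level at most $h$, the weight $k\lambda-\beta$ belongs to $\Lambda_k$, because $k$ is saturated. By \eqref{eq:mult}, the corresponding $\psi_\beta$ are distinct coordinates on $z^{-k\lambda}Z_k$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:short}
The shortest nonzero vectors of $K$ are the $\pm r^{(i)}$. They have norm $2^h$.
\end{lemma}

\begin{proof}
Let $r=\sum a_ir^{(i)}+\sum b_{ij}r^{(i,j)}$ with integer coefficients. On $F^h/F^{h+1}$, multiplication by $D$ is the identity. So for $\beta\in\Sigma$ of level $p\le h$,
$$r(W^{h-p}E_\beta)=\sum_ia_i\,[U^{h-p}E_\beta:E_{h\alpha_i}]+\sum_{i,j}b_{ij}\,[U^{h-p}E_\beta:E_{h\alpha_i+\alpha_j}].$$
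If $E_{\beta'}$ occurs in $U^{h-p}E_\beta$, then $\beta'-\beta$ is a sum of positive roots. If $\beta'-\beta=(h-p)\alpha_i$, then it occurs exactly once, since the highest weight vector $f_{\alpha_i}^{\otimes(h-p)}$ spans its weight space in $U^{\otimes(h-p)}$.

Suppose that some $b_{ij}$ is nonzero. Then $km$ is even, so $h\ge4$. For $\beta=p\alpha_i+\alpha_j$ with $2\le p\le h$, the displayed number is $b_{ij}$. Keeping only these terms in \eqref{eq:norm}, we get
$$\|r\|\ge\sum_{p=2}^h\binom hp(p-1)=(h-2)2^{h-1}+1>2^h .$$

Suppose that all $b_{ij}$ vanish. Then only the terms with $\beta=p\alpha_i$ contribute, and
$$\|r\|=(2^h-1)\sum_i|a_i|+\Big|\sum_ia_i\Big| .$$
This equals $2^h$ if $\sum|a_i|=1$, and is larger if $\sum|a_i|\ge2$.
\end{proof}

\begin{theorem}\label{thm:T}
Let $V$ be irreducible and let $k\ge5$ be saturated. For all large $n$, the number $T(n,k)$ equals the right side of \eqref{eq:main}.
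\end{theorem}

\begin{proof}
By Proposition \ref{prop:poly} and Lemma \ref{lem:short}, it is enough to compute the cost of the relation $q$ attached to $r^{(i)}$. Put $x=z^{-\alpha_i}$, and let $\pi\colon R\to\Z[x]$ be the ring homomorphism which sets $z^{-\alpha_j}=0$ for all $j\ne i$. Then
$$\pi(X)=\Phi(x),\qquad\pi(D)=1-x,\qquad\pi(E_{p\alpha_i})=x^p,$$
and $\pi$ kills every other $E_\beta$. Hence $\psi_{p\alpha_i}(f)=[x^p]\,(1-x)\pi(f)$. With $\epsilon=2h-km-1\in\{0,1\}$, we get
$$r^{(i)}(f)=[x^h]\,(1+x)^\epsilon(1-x)\,\pi(f).$$
By \eqref{eq:q} and \eqref{eq:growth}, the relation $q$ is supported on the sectors $n\lambda-p\alpha_i$ with $0\le p\le h$, and
\begin{align*}
q_{n\lambda-p\alpha_i}&=[x^{h-p}]\,(1+x)^\epsilon\,\Phi(x)^{k-n},\\
\mu(n,n\lambda-p\alpha_i)&=[x^p]\,(1-x)\,\Phi(x)^n .
\end{align*}
The first expression is a polynomial in $n$ with leading term $(-n)^{h-p}/(h-p)!$. So for large $n$ its absolute value is $[x^{h-p}]\,(1-x)^\epsilon\,\Phi(-x)^{k-n}$. Summing over $p$, we find that the cost of $q$ is
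$$[x^h]\,(1-x)^{\epsilon+1}\,\Phi(x)^n\,\Phi(-x)^{k-n}.$$
This does not depend on $i$, and it is twice the right side of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For large $k$, Propositions \ref{prop:program} and \ref{prop:semi} give $t(n,k)+1=T(n,k)$, and $k$ is saturated by Lemma \ref{lem:sat}. Now apply Theorem \ref{thm:T}. The leading term comes from Proposition \ref{prop:poly} and Lemma \ref{lem:short}.
\end{proof}

\subsection{Qudits with $\SU(d)$ symmetry}

When $m=1$, formula \eqref{eq:main} becomes a product. Put $u=4x/(1-x)^2$, so that $(1+x)/(1-x)=(1+u)^{1/2}$ and $du/u=(1+u)^{1/2}dx/x$. Changing variables in the residue gives
\begin{equation}\label{eq:m1}
[x^h]\,(1+x)^n(1-x)^{2h-n}=4^h\,[u^h]\,(1+u)^{(n-1)/2}=\frac{2^h}{h!}\prod_{i=1}^h(n-2i+1).
\end{equation}
For the defining representation of $\SU(d)$ we can also make the range of $k$ explicit.

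\begin{corollary}\label{cor:SU}
Let $G=\SU(d)$ and $V=\C^d$ with $d\ge2$. Let $k\ge3$ and $h=\lfloor k/2\rfloor+1$. For all sufficiently large $n$,
$$t(n,k)+1=\frac{2^{h-1}}{h!}\,(n-1)(n-3)\cdots(n-2h+1).$$
\end{corollary}

\begin{proof}
The cases $k=3,4$ are proved in \cite{LHM}, so let $k\ge5$. The group $\U_{n,3}$ is semi-universal by \cite{HLM}, and hence so is $\U_{n,k}$. The elements of $\Sigma$ correspond to the partitions $\kappa$ with at most $d-1$ rows, and the corresponding weight $k\lambda-\beta$ is $(k-|\kappa|,\kappa_1,\dots,\kappa_{d-1})$. If this weight is dominant, it is a partition of $k$ with at most $d$ rows, and it belongs to $\Lambda_k$ by Schur--Weyl duality. Thus every $k$ is saturated. The result follows from Proposition \ref{prop:program}, Theorem \ref{thm:T} and \eqref{eq:m1}.
\end{proof}

The range of $k$ cannot be enlarged for $d\ge3$, since $2$-local gates then fail to form even a $2$-design for large $n$ (see \cite{HLM}).

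\end{document}
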